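\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\Nvert}{N_{\rm vert}}
\newcommand{\Ndisc}{N_{\rm disc}}
\newcommand{\Svert}{\Sigma_{\rm vert}}
\newcommand{\Sfac}{\Sigma_{\rm fac}}
\newcommand{\Sdisc}{\Sigma_{\rm disc}}
\DeclareMathOperator{\cpdeg}{cpdeg}
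\DeclareMathOperator{\nvol}{nvol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Sat}{Sat}

\title{Bounding the Critical Point Degree by Counting Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25, 13H15, 47A75, 52B20, 05C50}
\keywords{Bloch variety, critical point degree, Newton polytope, Hilbert function}

\begin{document}

\begin{abstract}
Faust, Robinson, and Sottile bound the critical point degree of a periodic graph by the volume of its Newton polytope less two correction terms.
We give a short proof of this bound by comparing two counts of monomials.
For $\ZZ^3$-periodic graphs their printed statement needs two qualifications, one of which is a standing assumption in their paper.
We show by example that neither can be dropped.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
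\section*{Introduction}

A Schr\"odinger operator on a $\ZZ^d$-periodic graph $\Gamma$ models an electron in a crystal.
Its Bloch variety is the hypersurface in $(\CC^\times)^d\times\CC$ on which the dispersion polynomial vanishes, and the edges of its spectrum are critical values of the last coordinate $\lambda$ on this hypersurface.
The number of complex critical points for a general operator is the \emph{critical point degree} $\cpdeg(\Gamma)$.

Let $\calA$ be the support of the dispersion polynomial and $A$ its convex hull.
Faust and Sottile~\cite{FS} proved that $\cpdeg(\Gamma)$ is at most the normalized volume $\nvol(A)$.
Faust, Robinson, and Sottile~\cite[Thm.~3.6]{FRS} subtract two terms which count critical points at infinity: $\Nvert$ for the vertical faces of $A$, and $\Ndisc$ for the two-dimensional faces with a disconnected initial graph.
We give a short proof of their theorem, which we first state in their notation.\medskip

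\noindent{\bf Theorem~\ref{Th:main}.}
{\it The inequality
\[
  \cpdeg(\Gamma)\ \leq\ \nvol(A)-[\ZZ^{d+1}:\ZZ\calA]\,(\Nvert+\Ndisc)
\]
holds for $d\leq 2$ whenever its right side is defined.
It holds for $d=3$ when a general operator has finitely many critical points at infinity, provided that no face is counted in both terms.}\medskip

The two qualifications for $d=3$ do not appear in the printed statement of~\cite[Thm.~3.6]{FRS}.
The first is implied by the assumption under which that paper defines $\Nvert$ and proves the theorem (see Corollary~3.4 there, and the sentence before Lemma~4.2).
The second is a correction, and it matters only when every vertical face is a facet.
In that case~\cite[Def.~4.3]{FRS} charges each vertical facet its whole degree, which already includes the points on its two-dimensional faces, so those faces must be left out of $\Ndisc$.
The inequality is false if either qualification is removed.
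The other formula for $\Nvert$ in~\cite[Def.~4.3]{FRS} needs no correction, and with it our proof works for every $d$.

The proof estimates the colength of the $k$th power of the ideal of the critical point equations.
Interpolation bounds it above by the number of lattice points in a dilate of $A$.
A count of monomials bounds it below at each solution, and this one count treats ordinary critical points, vertical faces, and disconnected initial graphs alike.
These two estimates replace the intersection theory on non-normal toric varieties in~\cite{FRS}, including the multiplicity formula~\cite[Ch.~5, Thm.~3.16]{GKZ} on which it rests.
The graph enters through a single lemma, which needs neither initial matrices nor Birkhoff's Theorem.
We quote only Bernstein's Theorem and textbook facts.

Critical points of Bloch varieties are studied in connection with the spectral edges conjecture~\cite{DKS,FS,RST}.
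The plan of subtracting solutions at infinity is that of~\cite{FS,FRS}.
The correction terms and the factorization of facial forms are due to~\cite{FRS}, building on~\cite{FL}.
Obtaining volumes from Hilbert functions goes back to Kushnirenko~\cite{Ku} and Khovanskii~\cite{Kh}, and our local estimate adapts the lattice point count for monomial ideals, for which see~\cite{KK}.
For a polynomial with generic coefficients, Esterov~\cite[Thm.~1.8]{E} counts the critical points exactly in terms of vertical faces; see also~\cite{Sel}.

Section~\ref{S:background} fixes notation and Section~\ref{S:graph} treats initial graphs.
Section~\ref{S:count} gives the two estimates and deduces the theorem, using the short applications of the local estimate in Sections~\ref{S:vertical} and~\ref{S:disc}.
Section~\ref{S:examples}, which is not part of the proof, contains the two counterexamples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
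\section{Dispersion Polynomials and their Faces}\label{S:background}

\subsection{Critical points}
Let $\Gamma$ be a simple graph on which $\ZZ^d$ acts freely with finitely many orbits of vertices and edges, and let $W$ be a set of representatives of the vertex orbits.
An operator on $\Gamma$ is given by its \emph{parameters}: a potential $V_v$ for each $v\in W$ and a weight $e$ for each orbit of edges.
Its \emph{dispersion polynomial} $\Phi(z,\lambda)$ is the determinant of the $W\times W$ matrix
\[
  M_{v,u}\ =\ \delta_{v,u}(\lambda-V_v)+\sum_{v\sim\alpha+u}e_{(v,\alpha+u)}\,z^\alpha .
\]
Put $n=d+1$, $t=(z,\lambda)$, and $\theta_i=z_i\,\partial/\partial z_i$.
The \emph{critical points} are the zeros in $(\CC^\times)^d\times\CC$ of the system
\[
  \Psi\ =\ (\Phi,\ \theta_1\Phi,\ \dotsc,\ \theta_d\Phi).
\]
Parameters are \emph{general} if they lie in a suitable dense Zariski open set.
As in~\cite{FRS}, $\cpdeg(\Gamma)$ is the number of critical points for general parameters, counted with multiplicity, and it is $0$ if there are infinitely many.

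Let $\calA\subset\ZZ^n$ be the support of $\Phi$ for general parameters, $A=\conv(\calA)$, and $\ZZ\calA$ the lattice generated by differences of points of $\calA$.
As in~\cite{FRS}, we assume $\dim A=n$, so that $[\ZZ^n:\ZZ\calA]$ is finite.
Shifting $\lambda$ has the same effect as shifting all potentials, so $(\alpha,j)\in\calA$ implies $(\alpha,0)\in\calA$.
Thus $0\in\calA$, and the \emph{base} $A\cap(\RR^d\times\{0\})$ is a facet.
The origin is in its relative interior because $\Phi(z^{-1},\lambda)=\Phi(z,\lambda)$.
The faces other than $A$ and the base are the faces \emph{at infinity}.
Such a face is \emph{vertical} if it is parallel to the last coordinate axis, and \emph{oblique} otherwise.

\subsection{Facial systems}
For a face $F$, let $\Lambda_F$ be the lattice of integer vectors parallel to $F$, and let $O_F$ be the torus with coordinate ring $\CC[\Lambda_F]$.
If $f$ has support in $\calA$, let $f_F$ be the sum of its terms with exponent in $F$.
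After division by a monomial, $f_F$ is a function on $O_F$.
The \emph{critical points at infinity} (called asymptotic in~\cite{FRS}) are the zeros of $\Psi_F$ in $O_F$, for $F$ a face at infinity.
We write $\ini_\eta f$ for the sum of the terms of $f$ of largest $\eta$-degree.
Thus $\ini_\eta\Phi=\Phi_F$, where $F$ is the face \emph{exposed} by $\eta$, the face on which $\eta$ is largest.

\begin{Lemma}\label{L:Euler}
If $F$ is vertical, then $\Psi_F$ spans a space of dimension $\dim F$.
If $F$ is oblique, then the zeros of $\Psi_F$ are the singular points of the hypersurface $\Phi_F=0$ in $O_F$.
\end{Lemma}
\begin{proof}
Write $\Phi=\sum c_at^a$.
The span of $\Psi_F$ consists of the sums $\sum_{a\in F}\ell(a)c_at^a$, where $\ell$ is an affine function not involving the last coordinate.
On a vertical face these $\ell$ form a space of dimension $\dim F$.
On an oblique face they give all affine functions.
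\end{proof}

Write $\MV(h_1,\dotsc,h_r)$ for the mixed volume of the Newton polytopes of Laurent polynomials in $r$ variables.
It is normalized to equal $\nvol(P)=r!\operatorname{vol}(P)$ when every polytope is $P$.
For $r=2$ it is the mixed area.

\begin{Proposition}[Bernstein~\cite{B}]\label{P:Bernstein}
Suppose that for each $\xi\neq0$ the forms $\ini_\xi h_1,\dotsc,\ini_\xi h_r$ have no common zero in $(\CC^\times)^r$.
Then $h_1,\dotsc,h_r$ have exactly $\MV(h_1,\dotsc,h_r)$ common zeros there, counted with multiplicity.
General polynomials with given supports satisfy the hypothesis.
\end{Proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Initial Graphs}\label{S:graph}

Form the directed multigraph on $W$ with one arc for each term of each entry of $M$.
It has loops labeled $\lambda$ and $-V_v$ at each vertex $v$, and two opposite arcs labeled $ez^{\pm\alpha}$ for each orbit of edges.
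The full expansion of $\det M$ has one term for each \emph{cover} of $W$ by disjoint directed cycles.
That term is the product of a sign, a monomial in the parameters, and a monomial $t^a$.
We call $a$ the exponent of the cover.

Let $\eta$ expose the face $F$.
The \emph{initial graph} of $F$ is the union of the covers with exponent in $F$.
Let $W_1,\dotsc,W_s$ be the vertex sets of its connected components, let $D_i$ be the principal minor of $M$ on $W_i$, and set $g_i=\ini_\eta D_i$.
Different $g_i$ involve disjoint sets of parameters.
Order monomials in the parameters lexicographically, with the potentials first.

\begin{Lemma}\label{L:graph}
We have $\Phi_F=g_1\dotsb g_s$.
As a polynomial in the parameters, $\Phi_F$ has a squarefree leading monomial, whose coefficient is $\pm t^a$ for some $a$.
\end{Lemma}
\begin{proof}
The parameter monomial of a cover determines the cover up to reversing some of its cycles, and so it determines the sign.
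Hence no terms cancel, and every cover has its exponent in $A$.
The product $D_1\dotsb D_s$ is the sum over the covers that preserve each $W_i$, and these include all covers with exponent in $F$.
Therefore $\Phi_F=\ini_\eta(D_1\dotsb D_s)=g_1\dotsb g_s$.

Among the covers with exponent in $F$, take one with the largest parameter monomial.
Each of its cycles that comes from edges of $\Gamma$ has positive $\eta$-degree.
Otherwise, replacing that cycle by loops $-V_v$ would keep the exponent in $F$ and increase the monomial.
So the cover uses no edge twice, as two opposite arcs form a cycle of degree $0$.
Also, reversing any of these cycles lowers the degree, so no other cover with exponent in $F$ has the same monomial.
\end{proof}

\begin{Corollary}\label{C:squarefree}
For general parameters, $\Phi_F$ has no repeated factor in $\CC[t^{\pm1}]$.
Hence an oblique face $F$ carries no critical points if $\dim F\leq1$, and finitely many if $\dim F=2$.
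\end{Corollary}
\begin{proof}
Treat the parameters as indeterminates and suppose that $g^2$ divides $\Phi_F$.
Leading monomials multiply, so that of $g$ is $1$.
Then $g$ involves no parameter and divides $t^a$, so it is a unit.
In characteristic zero, a general specialization of a squarefree polynomial is squarefree.
The singular locus of $\Phi_F=0$ then has codimension at least two in $O_F$, and Lemma~\ref{L:Euler} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting Monomials on a Toric Variety}\label{S:count}

\subsection{The correction terms}
Let $F$ be a face of dimension $r$.
Choose $b\in\calA\cap F$ and a splitting $\ZZ^n=\Lambda_F\oplus\ZZ^{n-r}$, and let $\pi$ be the second projection.
Let $\tau_F\subset\RR^{n-r}$ be the pointed cone generated by $\pi(\calA-b)$, and set
\[
  P_F=\conv\bigl(\pi((\calA\smallsetminus F)-b)\bigr)+\tau_F,\qquad
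  Q_F=\tau_F\smallsetminus P_F,\qquad
  \nu_F=\nvol(Q_F).
\]
The region $Q_F$ is bounded, and $\nu_F$ is the subdiagram volume of~\cite{GKZ}.
For $F=A$ we have $Q_A=\{0\}$ and $\nu_A=1$.

\begin{Definition}
Take general parameters.
For a vertical face $F$, let $n_F$ be the number of zeros of $\Psi_F$ in $O_F$, counted with multiplicity.
With volumes on $F$ measured in $\Lambda_F$, set
\begin{gather*}
  \Svert=\sum_{F\text{ vertical}}\nu_F\,n_F,\qquad\qquad
  \Sfac=\sum_{F\text{ vertical facet}}\nu_F\nvol(F),\\
  \Sdisc=\sum_{F\text{ oblique},\ \dim F=2}\nu_F\sum_{i<j}\MV(g_i,g_j).
\end{gather*}
The first sum is defined only when every $n_F$ is finite.
\end{Definition}

\begin{Remark}\label{R:dictionary}
These are the terms of~\cite[Defs.~4.3 and~5.3]{FRS} with the index absorbed.
Precisely, $[\ZZ^n:\ZZ\calA]\Ndisc=\Sdisc$, while $[\ZZ^n:\ZZ\calA]\Nvert$ is $\Sfac$ if every vertical face is a facet and is $\Svert$ otherwise.

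To see this, let $\calF=\calA\cap F$ and $\Sat(\calF)=\ZZ\calA\cap\Lambda_F$.
The weight of $F$ in~\cite{FRS} is $\mu_\calF[\Sat(\calF):\ZZ\calF]$, where $\mu_\calF$ is the normalized volume of $Q_F$ in the lattice $\pi(\ZZ\calA)$.
Since $[\ZZ^n:\ZZ\calA]=[\ZZ^{n-r}:\pi(\ZZ\calA)]\,[\Lambda_F:\Sat(\calF)]$, we have
\[
  [\ZZ^n:\ZZ\calA]\;\mu_\calF\,[\Sat(\calF):\ZZ\calF]\ =\ \nu_F\,[\Lambda_F:\ZZ\calF].
\]
The last factor converts numbers of zeros, degrees, and mixed areas from $\ZZ\calF$ to $\Lambda_F$.
The factor of $\Phi_F$ that~\cite{FRS} attaches to the $i$th component is an $\eta$-homogeneous subsum of $D_i$ containing $g_i$, so it equals $g_i$.
Monomial factors, which are discarded there, have mixed area zero with every other factor.
\end{Remark}

\begin{Theorem}\label{Th:main}
Let $\Gamma$ be a $\ZZ^d$-periodic graph whose general operator has finitely many critical points at infinity.
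\begin{enumerate}[$(i)$]
\item We have $\cpdeg(\Gamma)\leq\nvol(A)-\Svert-\Sdisc$.
\item If $d\leq3$ and every vertical face is a facet, then $\cpdeg(\Gamma)\leq\nvol(A)-\Sfac-\Sdisc'$, where $\Sdisc'$ omits the faces that lie in a vertical facet.
\end{enumerate}
These bounds also hold for the number of isolated critical points of any operator on $\Gamma$, counted with multiplicity.
When $d\leq2$, we have $\Sdisc'=\Sdisc$, and the finiteness hypothesis holds whenever $\Svert$ is defined, which is always so in case $(ii)$.
\end{Theorem}

\subsection{Two estimates}
Let $Y$ be the normal projective toric variety of $A$ for the lattice $\ZZ^n$.
We use the following standard facts~\cite[Chs.~2--6]{CLS}.
The variety $Y$ is the disjoint union of the tori $O_F$, and the closure $Y_F$ of $O_F$ is the union of the tori of the faces of $F$.
There is an ample line bundle $\calL$ such that $H^0(\calL^k)$ is the space of Laurent polynomials with exponents in $kA$.
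Finally, $O_F$ has an affine neighborhood with coordinate ring
\begin{equation}\label{Eq:chart}
  \bigoplus_{w\in\tau_F\cap\ZZ^{n-r}}\CC[\Lambda_F]\,t^w .
\end{equation}
There a section $f$ of $\calL$ becomes the function $t^{-b}f$, whose component at $w=0$ is $t^{-b}f_F$.

Consider any system of polynomials with support in $\calA$, regarded as sections of $\calL$.
Let $I_p$ be the ideal they generate in the local ring $\calO_{Y,p}$.
For a finite set $Z$ of isolated zeros, put
\[
  \ell_k(Z)=\sum_{p\in Z}\dim_\CC\calO_{Y,p}/I_p^k
  \qquad\text{and}\qquad
  e(Z)=\liminf_{k\to\infty}\frac{n!}{k^n}\,\ell_k(Z).
\]
This is a sum of Hilbert--Samuel multiplicities, but we need only that $e(Z\cup Z')\geq e(Z)+e(Z')$ for disjoint sets.
The first estimate is a standard form of B\'ezout's inequality.

\begin{Lemma}\label{L:upper}
If the zero set $Z\subset Y$ of the system is finite, then $e(Z)\leq\nvol(A)$.
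\end{Lemma}
\begin{proof}
Trivialize $\calL$ at each $p\in Z$.
By Serre vanishing, there is a $c$ such that $H^0(\calL^i)$ maps onto $\bigoplus_p\calO_{Y,p}/I_p$ for all $i\geq c$.
For $0\leq j<k$, the products $f_1\dotsb f_j\,g$, with $f_1,\dotsc,f_j$ in the system and $g\in H^0(\calL^{c+k-j})$, therefore span $\bigoplus_pI_p^j/I_p^{j+1}$.
Hence $H^0(\calL^{c+k})$ maps onto $\bigoplus_p\calO_{Y,p}/I_p^k$, and
\[
  \ell_k(Z)\ \leq\ \#\bigl((c+k)A\cap\ZZ^n\bigr)\ \sim\ \nvol(A)\,k^n/n!\,.\qedhere
\]
\end{proof}

For a face $F$ of dimension $r\geq1$, define
\[
  \beta_F(k)\ =\ \sum_{j=0}^{k-1}\binom{j+r-1}{r-1}\cdot\#\bigl((k-j)Q_F\cap\ZZ^{n-r}\bigr).
\]
Since $\#(iQ_F\cap\ZZ^{n-r})\sim\nu_F\,i^{n-r}/(n-r)!$, we have
\[
  \beta_F(k)\ \sim\ \nu_F\,k^n\int_0^1\frac{x^{r-1}}{(r-1)!}\,\frac{(1-x)^{n-r}}{(n-r)!}\,dx\ =\ \nu_F\,\frac{k^n}{n!}.
\]

\begin{Lemma}\label{L:lower}
Let $p\in O_F$ be an isolated zero of the system, where $r=\dim F\geq1$, and let $R$ be the local ring of $O_F$ at $p$.
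Let $J\subsetneq R$ be an ideal with $r$ generators and finite colength $m$ which contains $f_F$ for every $f$ in the system.
Then $\ell_k(p)\geq m\,\beta_F(k)$ for all $k$, and so $e(p)\geq m\,\nu_F$.
\end{Lemma}
\begin{proof}
By~\eqref{Eq:chart}, $\calO_{Y,p}$ is a localization of $\bigoplus_wR\,t^w$.
Let $o(w)$ be the largest integer $i\geq0$ with $w\in iP_F$, where $0P_F$ means $\tau_F$.
Convexity gives $o(w+w')\geq o(w)+o(w')$.
Setting $J^j=R$ for $j\leq0$, we obtain ideals
\[
  K_k\ =\ \bigoplus_wJ^{\,k-o(w)}\,t^w
\]
with $K_kK_l\subset K_{k+l}$.
Every $t^{-b}f$ lies in $K_1$, so $I_p^k\subset K_k\calO_{Y,p}$.
As $K_k$ vanishes only at $p$, localizing does not change its colength, and thus
\[
  \ell_k(p)\ \geq\ \sum_w\dim R/J^{\,k-o(w)}
  \ =\ \sum_{j=0}^{k-1}\dim(J^j/J^{j+1})\cdot\#\{w\mid o(w)<k-j\}.
\]
Now $o(w)<k-j$ exactly when $w\in(k-j)Q_F$.
The ring $R$ is regular of dimension $r$, so the generators of $J$ form a regular sequence, and $J^j/J^{j+1}$ is free over $R/J$ of rank $\binom{j+r-1}{r-1}$~\cite[\S\S16--17]{M}.
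The right side is therefore $m\,\beta_F(k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{Th:main}}
Isolated zeros of $n$ equations in $n$ variables persist, with their total multiplicity, under small perturbations.
We may therefore assume that the parameters are general, and then subtract small general constants from the members of $\Psi$.
The origin lies in $\calA$ and on no face at infinity, so the supports stay in $\calA$ and the facial systems at infinity do not change.
The zeros in $(\CC^\times)^d\times\CC$ now form a general fiber of a map to $\CC^n$, so they are finite in number and none has $\lambda=0$.
Thus the zero set $Z\subset Y$ of the new system is finite.

Let $N$ be the number of zeros in $O_A=(\CC^\times)^n$, counted with multiplicity.
It suffices to bound $N$.
Lemma~\ref{L:lower} with $F=A$ and $J=I_p$ gives $e(Z\cap O_A)\geq N$.
By Lemma~\ref{L:upper},
\[
  N\ \leq\ \nvol(A)-e(Z\smallsetminus O_A).
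\]
Since the tori $O_F$ are disjoint, Lemmas~\ref{L:vertical} and~\ref{L:disc} below give $e(Z\smallsetminus O_A)\geq\Svert+\Sdisc$, which proves $(i)$.
For $(ii)$, use Lemma~\ref{L:facet} in place of Lemma~\ref{L:vertical}, noting that $O_F$ misses $Y_G$ unless $F\subset G$.

Finally, let $d\leq2$, with no finiteness assumed.
Oblique faces have dimension at most two, so they carry finitely many critical points by Corollary~\ref{C:squarefree}.
Those of dimension two are facets, so $\Sdisc'=\Sdisc$.
In case $(ii)$, the proper faces of a vertical facet $G$ are oblique of dimension at most one and carry no critical points.
The zeros of $\Psi_G$ in $O_G$ then form a set that is both projective and affine, hence finite.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Contribution of Vertical Faces}\label{S:vertical}

In this section and the next, $\Psi$ is the perturbed system and $Z\subset Y$ is its finite zero set.

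\begin{Lemma}\label{L:vertical}
If $F$ is vertical, then $e(Z\cap O_F)\geq\nu_F\,n_F$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{L:Euler}, the ideal $J$ generated by $\Psi_F$ has $\dim F$ generators.
Apply Lemma~\ref{L:lower} at each point of $Z\cap O_F$.
\end{proof}

\begin{Lemma}\label{L:facet}
If $G$ is a vertical facet, then $e(Z\cap Y_G)\geq\nu_G\nvol(G)$.
If $d\leq3$ and every vertical face is a facet, then these sets $Z\cap Y_G$ are pairwise disjoint.
\end{Lemma}
\begin{proof}
For a $d$-tuple $h$ of polynomials with support in $\calA\cap G$, let $\calI_h$ be the ideal sheaf generated by $h$ and the monomials $t^a$ with $a\in\calA\smallsetminus G$.
When $h$ is a basis for the span of $\Psi_G$, this sheaf contains $\Psi$ and has zero set $Z\cap Y_G$.
So $\ell_k(Z\cap Y_G)$ is at least the colength of $\calI_h^k$.
For fixed $k$, the subschemes defined by $\calI_h^k$ form a proper family, which is finite near this $h$.
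Their length is thus upper semicontinuous, and we may replace $h$ by a general tuple.
That tuple has $\nvol(G)$ zeros in $O_G$ by Proposition~\ref{P:Bernstein}, so Lemma~\ref{L:lower} bounds the colength below by $\nvol(G)\beta_G(k)$.

If two vertical facets meet, then their hyperplanes meet in a vertical affine space of dimension $d-1$.
Their common face is not vertical, so its dimension is at most $d-2\leq1$.
By Corollary~\ref{C:squarefree}, neither it nor its vertices carry a point of $Z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Contribution of Disconnected Initial Graphs}\label{S:disc}

Let $F$ be a two-dimensional oblique face, with $\Phi_F=g_1\dotsb g_s$ as in Lemma~\ref{L:graph}.
The Newton polytopes of the factors sum to $F$, so each $g_i$ is a monomial times a function on $O_F$.

\begin{Lemma}\label{L:disc}
We have $e(Z\cap O_F)\geq\nu_F\sum_{i<j}\MV(g_i,g_j)$.
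\end{Lemma}
\begin{proof}
Let $i<j$.
For a nonzero linear form $\xi$ on $\Lambda_F$, a common zero of $\ini_\xi g_i$ and $\ini_\xi g_j$ would give a repeated factor of $\Phi_E$ for an edge $E$ of $F$, contrary to Corollary~\ref{C:squarefree}.
By Proposition~\ref{P:Bernstein}, $g_i$ and $g_j$ have $\MV(g_i,g_j)$ common zeros in $O_F$, counted with multiplicity.
By the product rule, $\Psi_F$ lies in the ideal $J=(g_i,g_j)$.
So these zeros lie in $Z$, and by Lemma~\ref{L:lower} they contribute at least $\nu_F\MV(g_i,g_j)$.

It remains to see that different pairs give disjoint sets.
Fix the parameters in $g_i$ and $g_j$, and let $p$ be one of their common zeros.
By Lemma~\ref{L:graph}, $\Phi_F(p)$ is a nonzero polynomial in the parameters, and hence so is $g_l(p)$ for each $l\neq i,j$.
The parameters in $g_l$ are still free, so in general $g_l(p)\neq0$.
\end{proof}

This completes the proof of Theorem~\ref{Th:main}.

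%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two Examples in Dimension Three}\label{S:examples}

We show that both qualifications are needed when $d=3$.
Write $t=(x,y,z,\lambda)$.
Both graphs have two orbits of vertices, and $\Phi=UU'-S$, where
\begin{gather*}
  U=\lambda-u+a(x+x^{-1})+b(y+y^{-1}),\qquad U'=\lambda-v+c(z+z^{-1}),\\
  S=(e_0+e_1t^\alpha+e_2t^{\alpha'})(e_0+e_1t^{-\alpha}+e_2t^{-\alpha'}),
\end{gather*}
and $t^\alpha,t^{\alpha'}$ are monomials in $x,y,z$.
Call a face \emph{split} if its facial form is $\ini_\eta U\cdot\ini_\eta U'$ and neither factor is a single term.
Only split faces contribute to $\Sdisc$.

An oblique face $F$ that is not split carries no critical points.
Indeed, if $S$ contributes to $\Phi_F$, then the initial forms of its two factors share no parameter, and one of them is a single term.
Whether or not $S$ contributes, $\Phi_F$ is therefore a single term, or else some parameter occurs in exactly one of its terms, and linearly.
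Sard's Theorem shows that $\Phi_F=0$ is smooth.

For $\eta\in\RR^4$, let $\rho=\max(|\eta_1|,|\eta_2|)$ and let $w$ be the diameter of $\{0,\eta\cdot\alpha,\eta\cdot\alpha'\}$.
Then $S$ has $\eta$-degree $w$, and $UU'$ has $\eta$-degree $\max(\eta_4,\rho)+\max(\eta_4,|\eta_3|)$.
In both examples $w\geq\rho$ when $\eta_3=0$, and $w\geq6|\eta_3|$ when $\rho=0$.
Comparing degrees gives the following description.
\begin{enumerate}[(a)]
\item The vertical faces are exposed by the vectors with $\eta_3=\eta_4=0$ and $w=\rho>0$.
\item Up to the reflection that inverts $x,y,z$, the split faces are exposed by the vectors $(\eta_1,\eta_2,1,1)$ with $w<\rho+1$ and either $\rho=1$ or $|\eta_1|=|\eta_2|>1$.
\end{enumerate}

\begin{Example}[A face counted twice]\label{Ex:overlap}
Let $\alpha=(2,-1,0)$ and $\alpha'=(-1,2,-6)$.
If $\eta_3=0$, then $w\geq\rho$, with equality exactly when $\eta_1=\eta_2$.
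So the vertical faces are the facet $G$ exposed by $(1,1,0,0)$ and its reflection.

In (b), if $\rho=1$, then $\eta\cdot(\alpha+\alpha')\leq-4$, so $w\geq2$.
If $\eta_1=-\eta_2$, then $w\geq3\rho$.
If $\eta_1=\eta_2=-\rho$, then $w=\rho+6$, and if $\eta_1=\eta_2=\rho$, then $w=\max(\rho,6)$.
Thus the split faces are the parallelogram $F\subset G$ with $\Phi_F=(ax+by)(\lambda+cz)$, exposed by $(\rho,\rho,1,1)$ for $\rho>5$, and its reflection.
The torus $O_F$ carries one critical point $p$.

Put $q=e_1t^\alpha+e_2t^{\alpha'}$ and $\bar q=e_1t^{-\alpha}+e_2t^{-\alpha'}$.
Grading by total degree in $x,y$ gives $\Phi=\Phi_1+\Phi_0+\Phi_{-1}$, where
\[
  \Phi_1=\Phi_G=(ax+by)U'-e_0q,\qquad \Phi_0=(\lambda-u)U'-e_0^2-q\bar q .
\]
Let $f=\Phi-\theta_1\Phi-\theta_2\Phi=\Phi_0+2\Phi_{-1}$.
Near $p$, the variety $Y$ is smooth with coordinates $y/x$, $\lambda/z$, $s=z^5/x$, and $s'=1/z$, and $Y_G$ is given by $s=0$.
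Divide each equation by $xz$.
The term $x^3y^{-3}z^6$ of $q\bar q$ shows that $f$ is a unit times $s$.
Modulo $s$, the linear part of $\Phi$ at $p$ is a nonzero multiple of $s'$.
Modulo $s$ and $s'$, the polynomials $\theta_2\Phi$ and $\theta_3\Phi$ are units times $\lambda/z+c$ and $a+by/x$.
So $p$ is a simple zero of $\Psi$, and we also see that $\nu_F=\nu_G=1$.

The other zeros in $Y_G$ form a projective subset of $O_G$, so they are finite in number.
They do not depend on $u$.
Hence $\Phi_0\neq0$ at those where $U'\neq0$, while at the rest $q=0$ and $\Phi_0=-e_0^2\neq0$.
Thus $f$ is a local equation for $Y_G$ at every zero of $\Psi$ in $Y_G$.
These zeros are therefore isolated in $Y$, and their multiplicities sum to the degree $\nvol(G)$ of $Y_G$.
As all zeros at infinity are isolated, $\Psi$ has finitely many zeros in $Y$, and B\'ezout's Theorem gives
\[
  \cpdeg(\Gamma)\ =\ \nvol(A)-2\nvol(G).
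\]
Here $\ZZ\calA=\ZZ^4$, $\Nvert=2\nvol(G)$, and $\Ndisc=2$.
So the bound printed in~\cite{FRS} fails by $2$, although the standing assumption of that paper holds.
Both bounds of Theorem~\ref{Th:main} are equalities.
\end{Example}

\begin{Example}[A curve at infinity]\label{Ex:curve}
Let $\epsilon=\frac1{32}$, $\alpha=(\frac34,-\frac12,\frac74-\epsilon)$, and $\alpha'=\frac12\alpha+(3,3,-6)$.
The graph is periodic under the lattice generated by $\ZZ^3$, $\alpha$, and $\alpha'$.
We measure volumes in $\ZZ^4$, which divides every count below by the same index.

With $\omega=\eta\cdot\alpha$ and $\ell=\eta_1+\eta_2-2\eta_3$, we have $w=\max(|\omega|,\frac12|\omega|+3|\ell|)$.
If $\eta_3=0$, then $\rho\leq\frac45|\omega|+\frac35|\ell|\leq\frac9{10}w$, so there are no vertical faces.
In (b), if $\eta_1=-\eta_2$, then $|\ell|=2$ and $w\geq\frac45|\omega|+\frac{12}5\geq\rho+1$.
Vectors with $|\ell|\geq\rho+1$ are also excluded.
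This leaves $(\eta_1,\eta_2)=(1-\kappa,1)$, $(1,1-\kappa)$, and $(1+\kappa,1+\kappa)$, with $\kappa\geq0$, and with $\kappa\leq2$ in the first two cases.
There $\rho+1-w$ equals, respectively,
\begin{gather*}
  \min(\epsilon+\tfrac34\kappa,\ 1+\tfrac\epsilon2-\tfrac{21}8\kappa),\qquad
  \min(\epsilon-\tfrac12\kappa,\ 1+\tfrac\epsilon2-\tfrac{13}4\kappa),\\
  \min(\epsilon+\tfrac34\kappa,\ 1+\tfrac\epsilon2-\tfrac{41}8\kappa).
\end{gather*}
Up to reflection, the split faces are thus the prism $G$ with $\Phi_G=(\lambda+ax+by)(\lambda+cz)$ and its three quadrilateral faces $F_1,F_2,F_3$, each with mixed area $1$.

In the $i$th case, suppose that the degree of a monomial falls short of $\rho+1$ by $p+q\kappa$.
Then $(p,q)$ are lattice coordinates for its image in the plane of $Q_{F_i}$.
The two entries of the minimum come from monomials of $S$, with images $m_i$ and $m_i'$.
The monomials on $G\smallsetminus F_i$ fall short by $\kappa$, and on the relevant range of $\kappa$ the monomials of $UU'$ off $G$ fall short by at least $1$.
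So $Q_{F_i}$ consists of the triangle on $0,(0,1),m_i$, of normalized area $\epsilon$, together with, for $i=1,3$, the triangle on $0,m_i,m_i'$.
Writing $\Delta_i$ for the normalized area of the latter, we get
\[
  \Sdisc\ =\ 2(3\epsilon+\Delta_1+\Delta_3).
\]

To find $\cpdeg(\Gamma)$, pass to a smooth projective toric variety whose fan refines the normal fans of the Newton polytopes of $\Phi,U,U',S$.
Let $E$ be the toric divisor whose coefficient at a ray $\eta$ is $\delta(\eta)=\deg_\eta\Phi-\deg_\eta S$.
In local trivializations along $E$ we have $\Phi=UU'-\sigma S$, where $\sigma$ is an equation of $E$.
The zeros at infinity form the curve $C$ given by $U=U'=\sigma=0$.

This also holds scheme-theoretically.
Along $C$, the ideal of $\Psi$ is generated by $UU'-\sigma S$ and three elements congruent to $U'\theta_jU+U\theta_jU'-\sigma\theta_jS$ modulo $UU'$.
The vectors $\theta U$ and $\theta U'$ are independent at every point of $C$.
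If $S$ vanishes at such a point, then it lies over $F_i$ with $i=1$ or $3$, and $\theta S$ is a nonzero multiple of the difference of the exponents giving $m_i$ and $m_i'$.
The linear part of $q$ is nonzero on this vector and zero on $\theta U$ and $\theta U'$, so all three are independent.
Whether or not $S$ vanishes, Nakayama's Lemma shows that $\Psi$ generates $(U,U',\sigma)$.

The remaining zeros are projective and affine, hence finite.
When four sections of $\calL$ on a smooth projective fourfold cut out a local complete intersection curve $C$ and a disjoint finite scheme, the latter has length $\calL^4-(4\calL\cdot C-\deg N_C)$, where $N_C$ is the normal bundle~\cite[\S9.1]{Fu}.
Here $\deg N_C=(\calL+E)\cdot C$, so the amount subtracted from $\calL^4=\nvol(A)$ is
\[
  (3\calL-E)\cdot C\ =\ \sum_{\text{rays }\eta}\delta(\eta)\,\MV\bigl(\ini_\eta U,\ \ini_\eta U',\ \ini_\eta(\Phi^2S)\bigr).
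\]
The ray $(1,1,1,1)$ contributes $2\epsilon$.
For $i=1,3$, the ray at which $m_i$ and $m_i'$ tie contributes $\Delta_i$.
Apart from their reflections, no other ray contributes.
Therefore
\[
  \cpdeg(\Gamma)\ =\ \nvol(A)-2(2\epsilon+\Delta_1+\Delta_3)\ >\ \nvol(A)-\Sdisc ,
\]
and the finiteness hypothesis cannot be dropped when $d=3$.
\end{Example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
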